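# A short computation of the dynamic α-invariants of del Pezzo surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez García computed the invariant $\alpha(S,(1-\beta)C)$ for every smooth complex del Pezzo surface $S$, every smooth anticanonical curve $C$ and every $\beta\in(0,1]$. We give a short proof of his theorem. A pair that is not log canonical is tested on one monomial valuation, which replaces the chains of blow-ups of the earlier proofs. In degrees at least $5$, Nadel vanishing then reduces all surfaces to one inequality on one rational curve. In lower degrees, intersection with anticanonical curves suffices. The case $\beta=1$, due to Cheltsov, is obtained along the way.

## 1. Introduction

### 1.1 Kähler–Einstein metrics with edge singularities

Let $S$ be a smooth complex del Pezzo surface of degree $d=K_S^2$, let $C\in|-K_S|$ be a smooth curve, and let $\beta\in(0,1]$ be real. The *dynamic α-invariant* is

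$$\alpha(S,(1-\beta)C)=\sup\{\lambda : (S,(1-\beta)C+\lambda\beta D)\text{ is log canonical for all effective }D\sim_{\mathbb Q}-K_S\}.$$

For $\beta=1$ this is Tian's invariant $\alpha(S)$. Whenever it exceeds $2/3$, the surface carries a Kähler–Einstein metric with edge singularities of angle $2\pi\beta$ along $C$ [JMR]. This is the reason for seeking its exact value.

### 1.2 Main results

The *degree* of a curve $G$ is $\deg G=-K_S\cdot G$. *Lines*, *conics* and *cubics* are smooth rational curves of degrees $1$, $2$ and $3$. A *cusp* or *tacnode* of $S$ is a point at which some member of $|-K_S|$ has that singularity. Consider the following conditions.

- **(I)** Two lines meet at a point of $C$.
- **(II)** A conic is tangent to $C$ at a point that lies on a line.
- **(III)** ($d=7$) A cubic meets $C$ only at $C\cap L_{12}$, where $L_{12}$ is the line that meets both other lines.
- **(IV)** ($d=4$) Two conics with anticanonical sum are tangent to $C$ at the same point.

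**Theorem 1.1** ([MG, Chapter 4]). *Let $\omega$ be the minimum of $\beta$, of $\sigma$, and of those further values in the table whose condition holds. Then*
$$\alpha(S,(1-\beta)C)=\omega/\beta .$$

| $S$ | $\sigma$ | further values |
|---|---|---|
| $\mathbb P^2$ | $\frac13$ | $\frac{1+3\beta}{9}$ always |
| $\mathbb P^1\times\mathbb P^1$ | $\frac12$ | $\frac{1+2\beta}{6}$ always |
| $\mathbb F_1$ | $\frac13$ | $\frac{1+2\beta}{8}$ if (II); $\frac{1+\beta}{5}$ always |
| $d=7$ | $\frac13$ | $\frac{1+\beta}{5}$ if (I); $\frac{1+2\beta}{6}$ if (II); $\frac{1+3\beta}{7}$ if (III) |
| $d=6$ | $\frac12$ | $\frac{1+\beta}{4}$ if (I); $\frac{1+2\beta}{5}$ if (II) |
| $d=5$ | $\frac12$ | none |
| $d=4$ | $\frac23$ | $\frac{1+\beta}{3}$ if (I); $\frac{1+2\beta}{4}$ if (IV) |
| $d=3$ | $\frac34$ | $\frac{1+\beta}{3}$ if $C$ contains an Eckardt point; $\frac23$ if $S$ has an Eckardt point; $\frac{2+\beta}{4}$ if $C$ contains a tacnode; $\frac{2+3\beta}{6}$ if a cuspidal member of $\lvert-K_S\rvert$ meets $C$ only at its cusp |
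| $d=2$ | $\frac56$ | $\frac{2+\beta}{4}$ if $C$ contains a tacnode; $\frac34$ if $S$ has a tacnode; $\frac{3+2\beta}{6}$ if $C$ contains a cusp |
| $d=1$ | $1$ | $\frac56$ if $S$ has a cusp |

For positive $a,b,j$ we have

$$\frac{a+j\beta}{b+j}\ \ge\ \min\Big\{\beta,\frac ab\Big\}.\tag{1}$$

Hence only the first applicable further value in each row matters. Listing these alternatives gives the piecewise formulas of [MG].

The proof in [MG] starts from Cheltsov's values of $\alpha(S)$ [Ch1]. In degrees at least $4$ it follows a non-log canonical point through chains of blow-ups, separately for each surface and each position of the point. In degrees at most $3$ it uses the *Cat Property*, proved there and independently by Cheltsov, Park and Won [CPW]. A later proof of that property by local inequalities is in [Ch2]. Cheltsov and Martínez García [CM] simplified the thesis in a paper of 35 pages, which still rests on estimates along chains of blow-ups. That is the simplest earlier proof we know.

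We use none of these results. Besides the classical geometry of del Pezzo surfaces, we need only inversion of adjunction and Nadel vanishing.

Several ingredients are borrowed.

- The reduction to monomial valuations goes back to Varchenko; see [KSC, Theorem 6.40] and [Ka].
- The description of a multiplier subscheme as a point or a tree of rational curves is Nadel's [Na]. Vanishing and connectedness were applied to del Pezzo surfaces in [Ch1], [He] and [Sh].
- Corollary 2.5(iv) plays the role of the local inequality of [Ch2].
- The divisors giving the upper bounds, and the convexity argument in Section 4.2, are those of [MG].

What we add is the way these are combined. Lemmas 2.4 and 2.6 force the valuation to follow a rational curve of coefficient greater than $1$, and the values for $d\ge5$ can be read from that curve.

Section 2 treats singularities of pairs. Section 3 recalls the geometry of $S$ and proves the Cat Property. Section 4 proves Theorem 1.1. The Appendix computes the thresholds of anticanonical curves in low degree.

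## 2. Singularities of pairs

We abbreviate "log canonical" to "lc". A convex combination of lc boundaries is lc.

### 2.1 Monomial valuations

Let $x,y$ be analytic coordinates at $P\in S$, and put $\Gamma=\{y=0\}$. For rational $s\ge1$ define

$$v_s\Big(\sum a_{ij}x^iy^j\Big)=\min\{i+sj: a_{ij}\ne0\},$$

and extend $v_s$ linearly to divisors. Thus $v_1=\operatorname{mult}_P$. If $s=b/a$ in lowest terms, then $av_s$ is the order along the exceptional curve of a weighted blow-up, which has log discrepancy $a+b$. So every lc pair $(S,\Delta)$ satisfies $v_s(\Delta)\le1+s$.

**Lemma 2.1.** *Let $\Omega,\Omega'$ be effective divisors.*

(i) *If a curve $G\ni P$ is smooth at $P$, then $v_s(G)=\min\{s,(G\cdot\Gamma)_P\}$.*

(ii) *If $1\le r\le s$, then $v_r(\Omega)\le v_s(\Omega)\le\frac sr\,v_r(\Omega)$.*

(iii) *If $\Omega$ and $\Omega'$ have no common component, then $v_s(\Omega)\,v_s(\Omega')\le s\,(\Omega\cdot\Omega')_P$.*

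*Proof.* Parts (i) and (ii) follow from the definition. For (iii), pull back by $(X,Y)\mapsto(X^a,Y^b)$. The multiplicities become $av_s(\Omega)$ and $av_s(\Omega')$. Their product is at most the new local intersection number, which is $ab\,(\Omega\cdot\Omega')_P$. ∎

We use this lemma constantly, often without citing it. Note the following case of (iii): if $v_s(G)=s$ and $G\not\subset\operatorname{Supp}\Omega$, then $v_s(\Omega)\le(\Omega\cdot G)_P$.

Recall inversion of adjunction [KM, Theorem 5.50]. Let $E$ be a curve smooth at $P$, let $a\le1$, and let $\Omega$ be effective with $E\not\subset\operatorname{Supp}\Omega$. If $aE+\Omega$ is not lc at $P$, then $(\Omega\cdot E)_P>1$.

**Lemma 2.2.** *If $\Delta$ is effective and $(S,\Delta)$ is not lc, then $v_s(\Delta)>1+s$ for some choice of $P$, $x$, $y$ and $s$.*

*Proof.* After decreasing the coefficients slightly, we may assume that they are rational. If a curve has coefficient greater than $1$, take it as $\Gamma$ at a general point and let $s\gg0$.

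Otherwise there is a sequence of blow-ups of points $P_1,\dots,P_n$, with exceptional curves $E_j\ni P_{j+1}$, such that $E_n$ is the first curve with coefficient greater than $1$ in the log pullback. Let $m_j$ be the multiplicity at $P_j$ of the strict transform of $\Delta$, so that $m_1\ge m_2\ge\cdots$. Call $P_j$ a *satellite* if it lies on two exceptional curves.

Suppose that $P_j$ is the first satellite and that a later point $P_l$ is not a satellite. Inversion of adjunction on $E_{l-1}$ gives $m_{l-1}>1$. Hence $m_1,\dots,m_j>1$, and $E_1,\dots,E_j$ have positive coefficients. Both $P_{j-1}$ and $P_j$ lie on the transform of $E_{j-2}$, so $m_{j-2}\ge m_{j-1}+m_j>2$. Then $E_{j-2}$ has coefficient greater than $1$, a contradiction.

So the points that are not satellites come first, and they lie on the transforms of a smooth germ $\Gamma$. In coordinates with $\Gamma=\{y=0\}$ all the blow-ups are toric. Thus $\operatorname{ord}_{E_n}$ is a multiple of some $v_s$. ∎

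### 2.2 Local inequalities

**Notation 2.3.** Let $0<t\le\beta$, let $D\sim_{\mathbb Q}-K_S$ be effective, and suppose that

$$\Delta=(1-\beta)C+tD$$

is not lc. Choose $v=v_s$ as in Lemma 2.2. Replacing $s$ by a smaller integer if necessary, we may assume that

$$v(\Delta)>1+s,\qquad v_r(\Delta)\le1+r\ \text{ for all integers }1\le r<s.\tag{2}$$

Put $w=v(D)$ and $k=v(C)\in[0,s]$. The first inequality in (2) reads $tw>1+s-k+\beta k$. Therefore

$$w>k+\frac{1+s-k}{t}\ \ge\ 1+s.\tag{3}$$

In particular $(S,D)$ is not lc at $P$, and $\operatorname{mult}_PD\ge w/s>1$. It follows that **every curve of degree $1$ through $P$ lies in $\operatorname{Supp}D$**.

For an irreducible curve $G$, let $z(G)$ be its coefficient in $D$, and put

$$\iota(G)=\big((D-z(G)G)\cdot G\big)_P\ \le\ \deg G-z(G)\,G^2 .$$

**Lemma 2.4.** *Write $D=\sum z_jG_j+\Omega$, where the $G_j$ are one or more curves through $P$, smooth at $P$, and $\Omega$ is effective. If $v(\Omega)\le s$, then $v(G_j)=s$ for some $j$.*

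*Proof.* Otherwise $r=\max_j v(G_j)$ is an integer with $1\le r<s$, and $v_r(G_j)=v(G_j)$ for all $j$. The divisor $B=(1-\beta)C+t\Omega$ has $v(B)\le s$. Hence

$$v(\Delta)-v_r(\Delta)=v(B)-v_r(B)\le\Big(1-\frac rs\Big)v(B)\le s-r,$$

which contradicts (2). ∎

**Corollary 2.5.** *Let $G\ni P$ be an irreducible curve, smooth at $P$. Let $G_1,G_2$ be distinct smooth rational curves through $P$ with $G_1\cdot G_2=1$, and put $z_j=z(G_j)$.*

(i) *If $v(G)=s$, then $w\le z(G)s+\iota(G)$.*

(ii) *If $G$ is tangent to $\Gamma$ and $\iota(G)\le2$, then $v(G)=s$.*

(iii) *If $G_1,G_2$ are lines, or if $z_1,z_2\ge1$, then $v(G_1)=s$ or $v(G_2)=s$.*

(iv) *If $G_1,G_2$ are lines, then $2w\le(1+s)(1+z_1+z_2)$.*

*Proof.* Part (i) follows from Lemma 2.1(iii).

In (ii), if $v(G)<s$, then $v(G)\ge2$. This gives $v(D-z(G)G)\le s$, contrary to Lemma 2.4.

For (iii), put $\Omega=D-z_1G_1-z_2G_2$. Since $G_j^2=\deg G_j-2$, we have

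$$2\operatorname{mult}_P\Omega\le\Omega\cdot(G_1+G_2)=2-\sum_j(z_j-1)(\deg G_j-1)\le2 .$$

So $v(\Omega)\le s$, and Lemma 2.4 applies.

For (iv), say $v(G_1)=s$, so that $v(G_2)=1$. Part (i) gives $w\le1+z_1(1+s)$. Since $\operatorname{mult}_P\Omega\le\Omega\cdot G_2=1+z_2-z_1$, we also have

$$w\le z_1s+z_2+s(1+z_2-z_1)=s+z_2(1+s).$$

Add the two bounds. ∎

### 2.3 Curves with coefficient greater than one

The multiplier ideal $\mathcal J(B)$ of an effective $\mathbb Q$-divisor $B$ consists of the functions $f$ such that $\operatorname{ord}_Ef+A(E)>\operatorname{ord}_EB$ for every prime divisor $E$ over $S$. Here $A(E)$ is the log discrepancy. Nadel vanishing [La, Theorem 9.4.8] gives $H^i(S,\mathcal J(B))=0$ for $i>0$ whenever $-K_S-B$ is ample.

**Lemma 2.6.** *Let $Z=\sum(\lceil z(G)\rceil-1)G$, summed over the components of $D$. The components of $Z$ are smooth rational curves, and any two of them have intersection number at most $1$. Moreover,*

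$$w\le1+s+\max\{1,v(Z)\}.$$

*Proof.* Take a rational $c<1$ so close to $1$ that $\lfloor cD\rfloor=Z$. Then $\mathcal J=\mathcal J(cD)$ is a subsheaf of $\mathcal O_S(-Z)$ of finite colength $\ell$. Nadel vanishing and $H^1(\mathcal O_S)=0$ give $h^0(\mathcal O_S/\mathcal J)\le1$ and $h^1(\mathcal O_S/\mathcal J)=0$. The sequence

$$0\to\mathcal O_S(-Z)/\mathcal J\to\mathcal O_S/\mathcal J\to\mathcal O_Z\to0$$

then shows that $\ell+h^0(\mathcal O_Z)\le1$ and $h^1(\mathcal O_Z)=0$.

By the second fact, every reduced connected subcurve of $Z$ has arithmetic genus $0$. This proves the claims about components.

By the first fact, either $\mathcal J=\mathcal O_S(-Z)$ or $\mathcal J$ is the ideal of a reduced point. In both cases $\mathcal J_P$ contains a function $f$ with $v(f)\le\max\{1,v(Z)\}$. By the definition of $\mathcal J$ we have $cw<1+s+v(f)$. Let $c\to1$. ∎

## 3. Anticanonical divisors on del Pezzo surfaces

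### 3.1 Basic properties

The following facts are classical; see [Do, Chapter 8].

We have $h^0(-K_S)=d+1$. For $d\ge3$ the system $|-K_S|$ embeds $S$ in $\mathbb P^d$. For $d=2$ it gives a double cover of $\mathbb P^2$ branched along a smooth quartic. If $d=4$, blowing up a point that lies on no line gives a smooth cubic surface. Every conic is nef and moves in a pencil.

If $S\ne\mathbb P^1\times\mathbb P^1$, then $S$ is the blow-up of $\mathbb P^2$ at $9-d$ points. We write $H$ for the pullback of $\mathcal O(1)$, $E_i$ for the exceptional curves, and $L_{ij}$ for the line of class $H-E_i-E_j$.

- For $d=7$ the lines form a chain $E_1,L_{12},E_2$, and $-K_S\sim3L_{12}+2E_1+2E_2$. The two pencils of conics $|L_{12}+E_j|$ give a morphism to $\mathbb P^1\times\mathbb P^1$ that contracts only $L_{12}$.
- For $d=5,6$ the sum of the conic classes is a positive multiple of $-K_S$, and the sum of all lines has class $-(7-d)K_S$. Every line meets another line, two meeting lines form a member of a pencil of conics, and no three lines are concurrent.

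**Lemma 3.1.** *Let $d\le4$ and $T\in|-K_S|$. Then $T$ is reduced. If $T$ is reducible, each component is smooth and rational, and has intersection number $2$ with the rest of $T$. If $T$ has a singularity other than a node, then $T$ is an irreducible cuspidal curve, or two curves forming a tacnode, or three curves forming an ordinary triple point.*

*Proof.* Suppose that $T\ge2G$ for a curve $G$. If $T=2G$, then $G^2=d/4$, so $d=4$ and $G^2+K_S\cdot G=-1$, which is odd and hence impossible. Otherwise $d\ge3$ and $G$ is a line in $\mathbb P^d$. Then $-K_S-G$ is nef, so

$$d-1=T\cdot(-K_S-G)\ge2G\cdot(-K_S-G)=4,$$

which is again impossible.

So $T$ is reduced and connected, of arithmetic genus $1$. If it is irreducible, its only possible singularity is a node or a cusp. If it is reducible, adjunction gives $0<G\cdot(T-G)=2-2p_a(G)$ for each component $G$. Thus $G\cong\mathbb P^1$ and $G\cdot(T-G)=2$. Two tangent components, or three concurrent ones, can then meet no further component, so they make up all of $T$. ∎

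### 3.2 The Cat Property

**Proposition 3.2** ([MG], [CPW]). *Let $d\le3$, and let $D\sim_{\mathbb Q}-K_S$ be effective. If $(S,D)$ is not lc, then $\operatorname{Supp}D$ contains a member of $|-K_S|$.*

*Proof.* Suppose that it contains none. We use Notation 2.3 with $\beta=t=1$, and we contradict $w>1+s$.

Since $h^0(-K_S)=d+1$, there is $T\in|-K_S|$ with $(T\cdot\Gamma)_P\ge d$. If $d=1$, then $T$ is a curve of degree $1$ through $P$, so it lies in $\operatorname{Supp}D$. Hence $d\in\{2,3\}$.

**Step 1: $T$ is smooth at $P$ and $s\ge d-1$. If $d=3$, no line is tangent to $\Gamma$ at $P$.**

Let $d=2$, and suppose that $T$ is singular at $P$. If $T$ is irreducible, then $2=D\cdot T\ge2\operatorname{mult}_PD>2$. Otherwise $T$ consists of two lines through $P$, and both lie in $\operatorname{Supp}D$. Both cases are impossible.

Let $d=3$. The tangent plane section $T_P$ is the only member of $|-K_S|$ singular at $P$, and it contains every line through $P$. Suppose that two lines $L_1,L_2$ pass through $P$. The third line $L_3$ of $T_P$ is then not in $\operatorname{Supp}D$, so $z(L_1)+z(L_2)\le D\cdot L_3=1$. Corollary 2.5(iv) gives $w\le1+s$.

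Hence either $T_P$ is irreducible, or $T_P=L+Q$ for a line $L$ and a conic $Q$ through $P$. In the first case put $z=0$ and $\Omega=D$. In the second put $z=z(L)>0$ and $\Omega=D-zL$. In both cases $\Omega$ and $T_P$ have no common component.

In the second case $\operatorname{mult}_P\Omega\le\Omega\cdot Q=2-2z$, so $z\le1$ and $\iota(L)\le1+z\le2$. If $L$ were tangent to $\Gamma$, then Corollary 2.5 would give $v(L)=s$, and we would have

$$w\le zs+1+z,\qquad w\le zs+s(2-2z).$$

Their sum gives $w\le1+s$. So $L$ is not tangent to $\Gamma$, and $v(L)=1$.

In both cases Lemma 2.1(iii) now gives

$$w\le z+\frac{s(3-z)}{v(T_P)},\qquad v(T_P)\ge2 .$$

This bound is at most $1+s$ if $s\le2$ or if $v(T_P)\ge3$. Therefore $s>2$ and $v(T_P)<3$. The equation of $T_P$ must then contain the monomial $x^2$, so $(T_P\cdot\Gamma)_P=2$. Thus $T\ne T_P$, and $T$ is smooth at $P$.

**Step 2: conclusion.**

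Let $G$ be the component of $T$ through $P$, so that $(G\cdot\Gamma)_P\ge d$. If $G=T$, then $G\not\subset\operatorname{Supp}D$, and

$$w\le ds/v(G)\le\max\{d,s\}\le1+s.$$

Otherwise Step 1 shows that $T=G+L'$, where $L'$ is a line and $\deg G=d-1$. One of $G,L'$ is not in $\operatorname{Supp}D$, and $G\cdot L'=2$, so $z(G)\le\frac12$. It follows that $\iota(G)\le\frac{d+1}2\le2$. Corollary 2.5(i) and (ii) give

$$w\le\frac s2+\frac{d+1}2\le1+s.\qquad∎$$

## 4. The dynamic α-invariant

We must show that $\omega$ is the largest $t$ for which $(1-\beta)C+tD$ is lc for all effective $D\sim_{\mathbb Q}-K_S$. The choice $D=C$ shows that any such $t$ is at most $\beta$.

### 4.1 Del Pezzo surfaces of degree at least 5

Put $\tau=1/\sigma\in\{2,3\}$.

**Lemma 4.1.** *If $d\ge5$, then $\alpha(S,(1-\beta)C)\le\omega/\beta$.*

*Proof.* Let $T\in|-K_S|$, and suppose that $(1-\beta)C+tT$ is lc. Taking $P\in C$ and $\Gamma=C$ gives $t\le(1+n\beta)/v_n(T)$.

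Use the divisors below. When a condition is named, $P$, the conic $Q$ and the cubic $R$ are those that it provides, and the $E_i$ are numbered accordingly.

| $S$ | $T$ | value |
|---|---|---|
| $\mathbb P^2$ | three times the tangent at a flex $P$ of $C$ | $v_3=9$ |
| $\mathbb P^1\times\mathbb P^1$ | $2F_1+2F_2$, the fibres through a point $P$ where $F_1$ is tangent to $C$ | $v_2=6$ |
| $\mathbb F_1$ | $2E_1+3F$, with $F$ the fibre through $P=C\cap E_1$ | $v_1=5$; $v_2=8$ if (II) |
| $d=7$ | $3L_{12}+2E_1+2E_2$ | $v_1=5$ if (I) |
| | $2Q+2E_1+L_{12}$, with $Q\sim H-E_1$ | $v_2=6$ if (II) |
| | $2R+L_{12}$, with $R\sim H$ | $v_3=7$ if (III) |
| $d=6$ | $2E_1+2L_{12}+L_{13}+E_2$ | $v_1=4$ if (I) |
| | $2Q+E_1+L_{23}$, with $Q\sim H-E_1$ | $v_2=5$ if (II) |
| $d=5$ | $2E_1+L_{12}+L_{13}+L_{14}$ | |

The first divisor listed for each surface has a component of multiplicity $\tau$, so $t\le\sigma$ as well. ∎

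For the opposite inequality, put $t=\omega$ and suppose that some $\Delta=(1-\beta)C+tD$ is not lc. We use Notation 2.3.

**Lemma 4.2.** *Let $G$ be an irreducible curve with $z(G)>1$. Then $G\cdot F\le1$ for every conic $F$, and $z(G)\le\tau$. If $z(G)>2$, then $S=\mathbb P^2$, or $G$ is a fibre of $\mathbb F_1$, or $d=7$ and $G=L_{12}$.*

*Proof.* Conics are nef, so $z(G)\,G\cdot F\le2$. By Section 3.1, some conic has $G\cdot F\ge1$, except in the three listed cases. In those cases $\tau=3$ and $G\cdot H\ge1$, so $z(G)\le D\cdot H=3$. ∎

**Lemma 4.3.** *There is a smooth rational curve $G\ni P$ with $z(G)>1$ and $v(G)=s$.*

*Proof.* Since $1/t\ge\tau$, inequality (3) and Lemma 2.6 give

$$\max\{1,v(Z)\}>(\tau-1)(1+s-k)\ge1 .$$

So $P\in Z$. If two components of $Z$ pass through $P$, then Corollary 2.5(iii) applies.

Otherwise let $G$ be the only such component. By Lemma 4.2 we have $v(Z)\le(\tau-1)v(G)$, so $v(G)+k>1+s$. Both $v(G)$ and $k$ are at most $s$, so both exceed $1$. Thus $G$ and $C$ are tangent to $\Gamma$, and $e=G\cdot C\ge2$. Then $\iota(G)\le e-z(G)(e-2)\le2$, and Corollary 2.5(ii) applies. ∎

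Fix such a curve $G$, and put

$$z=z(G),\qquad e=\deg G,\qquad \rho=\sum_{\text{lines }L\not\ni P}L\cdot G .$$

**Lemma 4.4.** *There is an integer $n$ with $0\le n\le(C\cdot G)_P\le e$ such that*

$$t>\frac{1+n\beta}{n+h},\qquad\text{where } g=2-(e-n)-\rho\ \text{ and }\ h=2+(z-1)g .\tag{4}$$

*Moreover $h>\tau$, and hence $g\in\{1,2\}$.*

*Proof.* By Corollary 2.5(i) we have $(1-\beta)k+t(zs+\iota(G))>1+s$. Since $tz\le1$ and $k\le s$, it follows that

$$t(zk+\iota(G))>1+k\beta .$$

This inequality is linear in $k$, and $0\le k\le(C\cdot G)_P$ because $v(G)=s$. So it holds at an endpoint $n$ of that interval.

Each line $L\not\ni P$ that meets $G$ satisfies $1=D\cdot L\ge z-z(L)$, so $z(L)\ge z-1$. These lines meet $G$ away from $P$. Hence

$$\iota(G)\le e-z(e-2)-(z-1)\rho,$$

which rearranges to $zn+\iota(G)\le n+h$. This proves (4). Finally $t(n+\tau)\le n\beta+1$, so $h>\tau$. ∎

*Proof of Theorem 1.1 for $d\ge5$.* Since $t\le\beta$, the inequality in (4) remains true when $n$ is lowered and $h$ is kept fixed. If $n=e$, then $G$ meets $C$ only at $P$. If $\rho=0$, then every line meeting $G$ passes through $P$. If $\tau=3$ and $z\le2$, then $h>3$ forces $g=2$, so that $n=e$, $\rho=0$ and $h\le4$.

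On each surface we now deduce $t>\omega$, which is a contradiction.

**The plane.** Here $e\ge3$, so $n\ge g+1$, and $h\le2+2g$. If $g=2$, then $t>\frac{1+3\beta}9$. If $g=1$, then $t>\frac{1+2\beta}6>\frac{1+3\beta}9$.

**The quadric.** Here $e\ge2$, so $n\ge g$, and $h\le2+g$. If $g=2$, then $t>\frac{1+2\beta}6$. If $g=1$, then $t>\frac{1+\beta}4\ge\frac{1+2\beta}6$.

**The surface $\mathbb F_1$.** Either $n=e$, or $z>2$ and $G$ is a fibre, in which case $n=g+\rho$. So $n\ge1$. If $h\le4$, then $t>\frac{1+\beta}5$. Otherwise $z>2$ and $g=2$. Then $G$ is a fibre with $n=2$ and $\rho=0$, so (II) holds. As $h\le6$, we get $t>\frac{1+2\beta}8$.

**Degree 7.** If $z>2$, then $G=L_{12}$ and $\rho\ge1$, so $g=\rho=n=1$. Then (I) holds and $t>\frac{1+\beta}5$.

Otherwise $n=e$, $\rho=0$ and $t>\frac{1+e\beta}{e+4}$. If $e=1$, then (I) holds. If $e\ge2$, then $G$ cannot meet both of the disjoint lines $E_1,E_2$, and

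$$e=G\cdot(3L_{12}+2E_1+2E_2),\qquad G\cdot(L_{12}+E_j)\le1 .$$

So either $e=2$ and $P$ lies on some $E_j$, which is (II), or $e=3$ and $P\in L_{12}$, which is (III). In each case $\frac{1+e\beta}{e+4}$ is the corresponding entry of the table.

**Degrees 6 and 5.** Let $\Lambda$ be the sum of the lines through $P$, so that $\rho=(7-d)e-\Lambda\cdot G$. If $e=1$, then $\Lambda\cdot G\le0$, with equality only if two lines pass through $P$. If $e\ge2$, then $\Lambda\cdot G\le1$ by Lemma 4.2, because $\Lambda$ is contained in a member of a pencil of conics.

Since $\rho\le2-g\le1$, we must have $d=6$ and $\rho=g=1$. Hence $n=e$ and $h\le3$. Moreover, either $e=1$ and (I) holds, or $e=2$ and (II) holds. In both cases $t>\frac{1+e\beta}{e+3}$, which is the corresponding entry of the table. ∎

### 4.2 Del Pezzo surfaces of degree at most 4

*Proof of Theorem 1.1 for $d\le4$.* By Lemma A.1, $\omega$ is the largest $t$ for which $(1-\beta)C+tT$ is lc for all $T\in|-K_S|$. This gives the upper bound.

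Put $t=\omega$, and suppose that some $\Delta=(1-\beta)C+tD$ is not lc. Choose such a $D$ with the fewest components.

Then $\operatorname{Supp}D$ contains no $T\in|-K_S|$. Otherwise, since $D\ne T$, we could write $D=\epsilon T+(1-\epsilon)D'$ with $0<\epsilon<1$, where $D'\sim_{\mathbb Q}-K_S$ is effective and has fewer components. This would make $\Delta$ a convex combination of lc boundaries.

We use Notation 2.3. Since $(S,D)$ is not lc, Proposition 3.2 shows that $d=4$. Now $t\le\frac23$, so (3) gives

$$w>\tfrac32(1+s)-\tfrac k2\ \ge\ s+\tfrac32 .\tag{5}$$

**Case 1: no line passes through $P$.** The blow-up of $P$ is a smooth cubic surface. The log pullback of $D$ to it is effective, anticanonical and not lc. By Proposition 3.2 its support contains an anticanonical curve. The image of that curve is a member of $|-K_S|$ inside $\operatorname{Supp}D$, a contradiction.

**Case 2: two lines $L_1,L_2$ pass through $P$.** Let $Q$ be a member of the pencil $|-K_S-L_1-L_2|$ through $P$. It is a conic by Lemma 3.1. Since $L_1,L_2$ lie in $\operatorname{Supp}D$, the conic $Q$ does not, so $z(L_1)+z(L_2)\le D\cdot Q=2$.

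Corollary 2.5(iv) gives $w\le\frac32(1+s)$. By (5) we have $k>0$, so (I) holds and $t\le\frac{1+\beta}3$. Also $v(L_j)=s$ for some $j$, so $k\le C\cdot L_j=1$. Therefore

$$v(\Delta)\le1-\beta+\tfrac{1+\beta}2(1+s)\le1+s,$$

contrary to (2).

**Case 3: exactly one line $L$ passes through $P$.** Put $z=z(L)>0$. The net $|-K_S-L|$ has a member $R$ with $(R\cdot\Gamma)_P\ge2$. Apply Lemma 3.1 to $L+R$. It shows that either $R=Q+L'$, with $Q$ a conic tangent to $\Gamma$ at $P$ and $L'$ a line, or $R$ is a cubic tangent to $\Gamma$ at $P$.

*Suppose that $R=Q+L'$.* The curves $L,Q,L'$ meet pairwise with intersection number $1$. Put $z'=z(Q)$. As $\iota(Q)\le2$, Corollary 2.5 gives $v(Q)=s$ and

$$w\le z's+2.$$

Hence $v(L)=1$, and $z'>0$ by (5). So $L'\not\subset\operatorname{Supp}D$, and $z+z'\le D\cdot L'=1$. Intersecting with $L$ gives $\operatorname{mult}_P(D-zL-z'Q)\le1+z-z'$, whence

$$w\le z+z's+s(1+z-z')=s+z+zs.$$

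Adding the two bounds gives $2w\le2s+3$, contrary to (5).

*Suppose that $R$ is a cubic and $s\ge2$.* Then $R\not\subset\operatorname{Supp}D$ and $v(R)\ge2$, so $w\le\frac32s$. By (5) we get $k>3$, so $s>3$ and $k\ge\min\{s,4\}$. Since $C\not\subset\operatorname{Supp}D$, it follows that $w\le4s/k\le\max\{4,s\}$. This contradicts (5).

*Suppose that $R$ is a cubic and $s<2$.* Then $R\not\subset\operatorname{Supp}D$, $v(R)=s$ and $v(L)\in\{1,s\}$. Intersecting $\Omega=D-zL$ with $R$ and with $L$ gives

$$v(\Omega)\le3-2z,\qquad v(L)\,v(\Omega)\le s(1+z).$$

If $v(L)=1$, then $w\le3-z$ and $w\le s+3z$. Hence $4w\le9+s\le4s+6$, contrary to (5).

If $v(L)=s$, then $k\le C\cdot L=1$, and (5) gives $w>\frac32s+1$. On the other hand $z\le\frac32$, and

$$v(\Omega)\le\tfrac23(3-2z)+\tfrac13(1+z)=\tfrac73-z .$$

So $w\le\frac73+z(s-1)\le\frac32s+\frac56$. This contradiction completes the proof. ∎

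## Appendix A. Local computations: anticanonical curves

For $\beta=1$ the following computation is due to Park [Pa]. The values with a boundary appear in [MG, Appendix A].

**Lemma A.1.** *If $d\le4$, then $\omega$ is the largest $t$ for which $(1-\beta)C+tT$ is lc for all $T\in|-K_S|$.*

*Proof.* The choice $T=C$ forces $t\le\beta$, which we now assume. By convexity, a prime divisor over $S$ imposes no condition on $t$ if the order of $T$ along it is at most its log discrepancy. By Lemma 3.1 we therefore need only consider a cusp, tacnode or triple point $P$ of $T$. Put $n=(C\cdot T)_P\le d$.

The minimal log resolution of $T$ at $P$ consists of three, two or one blow-ups, respectively. Only its last exceptional curve $E$ imposes a condition, namely

$$(1-\beta)\operatorname{ord}_EC+t\operatorname{ord}_ET\le A(E).$$

| singularity | $A(E)$ | $\operatorname{ord}_ET$ | $n$ | $\operatorname{ord}_EC$ | bound on $t$ |
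|---|---|---|---|---|---|
| cusp | $5$ | $6$ | $0;\ 2;\ 3$ | $0;\ 2;\ 3$ | $\frac56;\ \frac{3+2\beta}6;\ \frac{2+3\beta}6$ |
| tacnode | $3$ | $4$ | $0;\ 2;\ 4$ | $0;\ 1;\ 2$ | $\frac34;\ \frac{2+\beta}4;\ \frac{1+2\beta}4$ |
| triple point | $2$ | $3$ | $0;\ 3\text{ or }4$ | $0;\ 1$ | $\frac23;\ \frac{1+\beta}3$ |

The same blow-ups resolve $T+C$ over $P$, except at a triple point with $n=4$. There one more blow-up gives $t\le\frac{1+2\beta}4$, which is redundant by (1). It remains to see which bounds occur.

**Degree 1.** Every $T$ is irreducible and $n\le1$. The only possible bound is $\frac56$.

**Degree 2.** There are no triple points, and $n\le2$. An inflectional tangent of the branch quartic pulls back to a curve with a cusp or a tacnode, so $t\le\frac56$ in all cases.

**Degree 3.** The triple points are the Eckardt points, and $n\le3$. For a line $L$, the pencil $|-K_S-L|$ defines a double cover $L\to\mathbb P^1$. A ramification point is a tacnode or an Eckardt point, so $t\le\frac34$ in all cases. By (1), the first two cusp bounds are then redundant.

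**Degree 4.** A triple point lies on two lines. Conversely, if lines $L_1,L_2$ meet at $P$, adding a member of $|-K_S-L_1-L_2|$ through $P$ produces a triple point. So $t\le\frac23$ in all cases, and the bound $\frac{1+\beta}3$ occurs exactly under (I). By (1), every remaining bound is redundant except that of a tacnode with $n=4$. Both branches of such a tacnode are tangent to $C$, so both are conics. This is condition (IV).

In each degree the bounds that remain are those listed in Theorem 1.1. ∎
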